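\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage{hyperref}

\newcommand{\giv}{\,|\,}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\prob}{{\mathbb P}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\KL}{{\rm KL}}

\newtheorem{theorem}{Theorem}

\begin{document}

\title{A Species Sampling Model with Random Discounts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}\noindent
The Ewens-Pitman partition is extended by giving each species its own random discount.
The resulting prior has full support, an explicit stick-breaking representation and a conjugate posterior,
while the probability of a new species depends on all observed frequencies.
This answers a question of Lijoi, Pr\"unster and Zhang.
With two possible discounts the prediction rule is elementary, and it can be made to follow
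the Good-Turing estimator within any prescribed accuracy, uniformly over all large samples.
\end{abstract}

\section{Introduction}\label{Intro}

\noindent
Think of individuals $1,2,\dots$ as balls and of species as boxes.
Suppose the first $n$ balls occupy $K_n=k$ boxes, with counts $n_1,\dots,n_k$ listed in the order of appearance.
In the Ewens-Pitman model \cite{PitmanPTRF, CSP} the next ball joins box $j$, respectively opens a new box, with probability
\begin{equation}\label{EP}
{n_j-\alpha\over n+\theta},\qquad\text{respectively}\qquad {\theta+k\alpha\over n+\theta}.
\end{equation}
Thus every occupied box cedes the same {\it discount} $\alpha$ to the species not yet seen.
We write $\nu(n_1,\dots,n_k)$ for the probability of a new box in a general exchangeable partition.
This is the Bayes estimator of the {\it missing mass}, the total frequency of the unseen species.

For (\ref{EP}), and for all Gibbs partitions \cite{Gibbs}, $\nu$ is a function of $n$ and $k$ only.
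Such a model draws the same conclusion from the counts $(2,\dots,2)$ as from $(k+1,1,\dots,1)$.
The Good-Turing estimator \cite{Good}, which is the number of singleton boxes divided by $n$,
equals $0$ for the first sample and is close to $1/2$ for the second.

De Blasi et al.\ \cite{DeBlasi} sorted species sampling priors by the information entering $\nu$:
the sample size, the pair $(n,k)$, or the whole collection of counts.
Lijoi, Pr\"unster and Zhang \cite[Section 4.2]{LPZ} call the last class (P3).
They state as an open problem to find a family of priors in (P3) that meets the two requirements of Ferguson \cite{Ferguson}:
large support, and an analytically manageable posterior.

Priors outside the Gibbs class are of course known.
For normalized completely random measures, predictions are integrals over a latent variable \cite{JLP}.
One can put a hyperprior on $\alpha$ in (\ref{EP}), see \cite{FvdV}, so that the prior is a mixture of Gibbs priors.
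Mena et al.\ \cite{Mena} split the atoms of a Dirichlet process in two and average over latent matchings of the boxes.
Dependence on the number of singletons can be obtained by adding a continuous component \cite{Zabell, CCO},
at the price of losing discreteness.

Ferguson's second requirement is informal.
We take it to mean that the basic formulas of the Ewens-Pitman model should have explicit counterparts:
the urn scheme, the partition probabilities, the stick-breaking and the conjugate posterior.
This note gives such a family, indexed by a finite measure $H$ on $(0,1)$.
When $H$ has two atoms, $\nu$ is a ratio of sums of $k+1$ elementary terms,
and for almost all parameters its value determines the counts.
The prior is then not a mixture of Gibbs priors.
Its limiting worst-case error in estimating the missing mass can be made arbitrarily small,
which is impossible for Gibbs priors.
When $H$ has full support, $\nu$ is asymptotic to the missing mass in every power-law population of index in $(0,1)$.

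\section{The allocation rule}\label{Rule}

\noindent
Let $H$ be a finite nonzero measure on $(0,1)$, and put
$$c:=\int H(dx),\qquad \theta:=\int x\,H(dx).$$
When box $j$ is opened it receives a discount $A_j\in(0,1)$, which it keeps forever. Write
$$H_k:=H+\delta_{A_1}+\dots+\delta_{A_k},\qquad \theta_k:=\int x\,H_k(dx)=\theta+A_1+\dots+A_k.$$
Initially there are no boxes. If $n\geq0$ balls occupy $k$ boxes with counts $n_1,\dots,n_k$, then ball $n+1$
\begin{itemize}
\item[(O)] joins box $j\leq k$ with probability $\displaystyle{n_j-A_j\over n+\theta}$,
\item[(N)] opens a new box with discount in $dx$ with probability $\displaystyle{x\,H_k(dx)\over n+\theta}$.
\end{itemize}
The probabilities add up to one, because $\sum_j(n_j-A_j)+\theta_k=n+\theta$.
Let $\Pi_n$ be the partition of the first $n$ balls, with the discounts erased, and let $\Pi$ be the resulting partition of $\Nat$.
For $H=c\,\delta_\alpha$ we recover (\ref{EP}) with $\theta=c\alpha$.

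Let $(a)_m:=a(a+1)\cdots(a+m-1)$ and
$$w_m(x):=x\,(1-x)_{m-1}.$$
Multiplying the transition probabilities, we find for any partition $\pi$ with counts $n_1,\dots,n_k$
\begin{equation}\label{joint}
\prob(\Pi_n=\pi,\,A_1\in dx_1,\dots,A_k\in dx_k)={Q_k(dx_1,\dots,dx_k)\over(\theta)_n}\prod_{j=1}^k w_{n_j}(x_j),
\end{equation}
where
$$Q_k(dx_1,\dots,dx_k):=\prod_{j=1}^k\,(H+\delta_{x_1}+\dots+\delta_{x_{j-1}})(dx_j).$$
By the theorem of Blackwell and MacQueen \cite{BM}, $Q_k/(c)_k$ is the law of a sample of size $k$
from a Dirichlet process $D$ with parameter measure $H$. In particular, $Q_k$ is symmetric.
Writing $D(f)$ for $\int f\,dD$ and integrating (\ref{joint}), we obtain:

\begin{theorem}\label{ThmEPPF}
The partition $\Pi$ is exchangeable, with partition probabilities
\begin{equation}\label{EPPF}
p(n_1,\dots,n_k)={(c)_k\over(\theta)_n}\,\ex\,L(D),\qquad L(D):=\prod_{j=1}^k D(w_{n_j}).
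\end{equation}
\end{theorem}

Given $\Pi_n$, the discounts $A_1,\dots,A_k$ have law proportional to (\ref{joint}). Put $\bar A_j:=\ex(A_j\giv\Pi_n)$.
For an observer who does not see the discounts, ball $n+1$ joins box $j$ with probability
$(n_j-\bar A_j)/(n+\theta)$, and
\begin{equation}\label{nu}
\nu(n_1,\dots,n_k)={\theta+\bar A_1+\dots+\bar A_k\over n+\theta}
={c+k\over n+\theta}\cdot{\ex[D(w_1)L(D)]\over\ex\,L(D)}.
\end{equation}
The last expression is $p(n_1,\dots,n_k,1)/p(n_1,\dots,n_k)$.

Prediction over $l$ steps is just as simple.
By (N), ball $n+1$ multiplies the measure $H_{K_n}(dx)$ in conditional mean by $1+x/(n+\theta)$.
Since $H_{K_n}$ has mass $c+K_n$, iteration gives
$$\ex(K_{n+l}-K_n\giv\Pi_n)=\int\left({(n+\theta+x)_l\over(n+\theta)_l}-1\right)\ex(H_{K_n}(dx)\giv\Pi_n).$$

Next we show that, outside the Ewens-Pitman case, $\nu$ is not determined by $n$, $k$
and the numbers of boxes of sizes up to any fixed bound.

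\begin{theorem}\label{ThmNotGibbs}
Suppose $H$ is not concentrated at one point. Then for every $m\in\Nat$ and all sufficiently large $n$
$$\nu(m,n-m)>\nu(m+1,n-m-1).$$
In particular, $\Pi$ is not a Gibbs partition.
\end{theorem}

\begin{proof}
Let $x_*\in[0,1)$ be the left endpoint of the support of $H$.
For $0<y<x<1$ we have
$${(1-x)_{N-1}\over(1-y)_{N-1}}\leq\prod_{i=1}^{N-1}\left(1-{x-y\over i}\right)\to0\quad\text{as }N\to\infty.$$
Hence the measure $w_N(y)H(dy)$, normalized to have mass one, converges weakly on $[0,1]$ to $\delta_{x_*}$.
For the counts $(m,N)$, formula (\ref{joint}) and the symmetry of $Q_2$ give
$$\bar A_1+\bar A_2={\int w_N(y)H(dy)\int(x+y)\,w_m(x)\,(H+\delta_y)(dx)\over\int w_N(y)H(dy)\int w_m(x)\,(H+\delta_y)(dx)}.$$
Both inner integrals are positive and continuous in $y\in[0,1]$.
So the ratio converges to $x_*+s_m$, where $s_m$ is the mean of the probability measure proportional to
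$w_m(x)(H+\delta_{x_*})(dx)$. This measure has variance $v_m>0$.
From $w_{m+1}(x)=(m-x)w_m(x)$ we get $s_{m+1}=s_m-v_m/(m-s_m)<s_m$. It remains to apply (\ref{nu}).
\end{proof}

\section{Frequencies}\label{Freq}

\noindent
Let $\tP_j$ be the limit proportion of balls in box $j$.
The stick-breaking for the Ewens-Pitman partition extends as follows, by the method of \cite{PitmanPTRF}.

\begin{theorem}\label{ThmStick}
The discounts evolve by the rule
\begin{equation}\label{marks}
\prob(A_{k+1}\in dx\giv A_1,\dots,A_k)={x\,H_k(dx)\over\theta_k},\qquad k\geq0.
\end{equation}
The frequencies are $\tP_j=W_j\prod_{i<j}(1-W_i)$, where, given all discounts, the $W_j$ are independent and
$$W_j\sim{\rm beta}(1-A_j,\ \theta+A_1+\dots+A_j).$$
Moreover, $\sum_j\tP_j=1$ almost surely.
\end{theorem}

\begin{proof}
Define $A_j$, $W_j$ and $\tP_j$ as in the statement.
Given these variables, allocate the balls one by one: when $k$ boxes are occupied,
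use box $j\leq k$ with probability $\tP_j$, and otherwise open box $k+1$.
Every box is eventually opened, and box $j$ has frequency $\tP_j$ by the law of large numbers.
It is enough to check that this process satisfies (\ref{joint}).

Put $N_j:=n_j+\dots+n_k$ and $N_{k+1}:=0$. Given the $A_j$ and $W_j$, the partition $\pi$ has probability
\begin{equation}\label{lik}
\prod_{j=1}^k W_j^{n_j-1}(1-W_j)^{N_{j+1}}.
\end{equation}
Since $1-A_j+\theta_j=\theta_{j-1}+1$, the mean of (\ref{lik}) given the discounts is
$$\prod_{j=1}^k{(1-A_j)_{n_j-1}\,(\theta_j)_{N_{j+1}}\over(\theta_{j-1}+1)_{N_j-1}}
={1\over(\theta)_n}\prod_{j=1}^k\theta_{j-1}\,(1-A_j)_{n_j-1}.$$
Here the product telescopes, because $(\theta_{j-1}+1)_{N_j-1}=(\theta_{j-1})_{N_j}/\theta_{j-1}$.
Multiplying by the law of $A_1,\dots,A_k$ from (\ref{marks}) gives (\ref{joint}).

Finally, $\ex(1-\sum_j\tP_j)$ is the limit of the probability that ball $n$ is alone in its box in $\Pi_n$.
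By exchangeability this probability is the same for ball $1$, for which it equals $\ex(1-W_1)^{n-1}\to0$.
\end{proof}

\section{The prior and the posterior}\label{Post}

\noindent
Let $T_1,T_2,\dots$ be independent of the above variables and i.i.d.\ with a nonatomic law $\mu$ on a Polish space.
Set $X_i=T_j$ if ball $i$ lies in box $j$. Then $X_1,X_2,\dots$ are conditionally i.i.d.\ given the discrete random probability measure
$$F=\sum_{j\geq1}\tP_j\,\delta_{T_j},$$
see \cite{PitmanBM}. Denote the law of $F$ by ${\mathcal P}(H,\mu)$.
The next theorem verifies Ferguson's two requirements.

\begin{theorem}\label{ThmPost}
{\rm (i)} The weak support of ${\mathcal P}(H,\mu)$ consists of all probability measures carried by the support of $\mu$.

{\rm (ii)} Suppose $X_1,\dots,X_n$ take the distinct values $T_1,\dots,T_k$ with counts $n_1,\dots,n_k$.
Given this sample, $A_1,\dots,A_k$ have law proportional to {\rm (\ref{joint})}. Given the sample and these discounts,
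$$F=\sum_{j=1}^kY_j\,\delta_{T_j}+Y_{k+1}F',$$
where $F'\sim{\mathcal P}(H_k,\mu)$ is independent of
$$(Y_1,\dots,Y_{k+1})\sim{\rm Dirichlet}(n_1-A_1,\dots,n_k-A_k,\ \theta_k).$$
\end{theorem}

\begin{proof}
(i) For each $m$ the vector $(W_1,\dots,W_m)$ has a positive density on $(0,1)^m$.
So, with positive probability, $(\tP_1,\dots,\tP_m)$ is close to a given probability vector
and $T_1,\dots,T_m$ are close to given points of the support of $\mu$.
The finitely supported measures are weakly dense, and the claim follows.

(ii) Observing the sample amounts to observing $\Pi_n$ and $T_1,\dots,T_k$. This gives the law of the discounts.
The likelihood (\ref{lik}) involves only $W_1,\dots,W_k$.
Therefore, given the sample and $A_1,\dots,A_k$, these $k$ factors are independent, with
$$W_j\sim{\rm beta}(n_j-A_j,\ \theta_j+N_{j+1}).$$
As $\theta_j+N_{j+1}=\theta_k+\sum_{i=j+1}^k(n_i-A_i)$, they are the stick-breaking factors of the stated Dirichlet vector.
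The variables $(A_j,W_j,T_j)$, $j>k$, are independent of these factors and retain their prior law given $A_1,\dots,A_k$.
By Theorem \ref{ThmStick}, this is the law that defines ${\mathcal P}(H_k,\mu)$.
\end{proof}

\section{The case of two discounts}\label{Two}

\noindent
Now let
$$H=a\,\delta_\alpha+b\,\delta_\beta,\qquad a,b>0,\quad 0<\alpha<\beta<1,$$
so that $\theta=a\alpha+b\beta$. The ratios
$$\rho_m:={w_m(\beta)\over w_m(\alpha)}={\beta\over\alpha}\prod_{i=1}^{m-1}{i-\beta\over i-\alpha}$$
decrease strictly in $m$. Let $\xi_j$ be the indicator of $\{A_j=\beta\}$, and let $R:=\xi_1+\dots+\xi_k$.
By (\ref{joint}), the law of $(\xi_1,\dots,\xi_k)$ given $\Pi_n$ is proportional to
\begin{equation}\label{xi}
(a)_{k-R}\,(b)_R\prod_{j=1}^k\rho_{n_j}^{\,\xi_j}.
\end{equation}
Let $e_r$ be the coefficient of $z^r$ in $\prod_{j=1}^k(1+\rho_{n_j}z)$. Then (\ref{EPPF}) and (\ref{nu}) become
$$p(n_1,\dots,n_k)={\prod_{j=1}^kw_{n_j}(\alpha)\over(\theta)_n}\sum_{r=0}^k(a)_{k-r}(b)_r\,e_r$$
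and
\begin{equation}\label{nu2}
\nu={\theta+k\alpha+(\beta-\alpha)\bar R\over n+\theta},\qquad
\bar R={\sum_{r=0}^kr\,(a)_{k-r}(b)_r\,e_r\over\sum_{r=0}^k(a)_{k-r}(b)_r\,e_r}.
\end{equation}
Each ball changes or adds one linear factor of the polynomial, so $\nu$ is updated in $O(k)$ arithmetic operations.
For instance, if $a=b=1$, $\alpha=1/4$ and $\beta=3/4$, then $\nu(2,2)=70/175$ and $\nu(3,1)=74/175$.

The rules (O) and (N) show that the numbers of balls with discounts $\alpha$ and $\beta$ evolve as a P\'olya urn
with initial weights $a\alpha$ and $b\beta$, and that within each class the balls follow (\ref{EP}).
So $F$ is a convex combination of independent Pitman-Yor measures with parameters $(\alpha,a\alpha)$ and $(\beta,b\beta)$,
where the weight of the first is an independent ${\rm beta}(a\alpha,b\beta)$ variable.
Combinations of this kind with Dirichlet components appear in Green's coloured Dirichlet process \cite{Green}.

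\begin{theorem}\label{ThmSep}
{\rm (i)} Fix $a$ and $b$. For Lebesgue almost all $(\alpha,\beta)$, the numbers $n$, $k$ and $\nu(n_1,\dots,n_k)$
determine $n_1,\dots,n_k$ up to order.
If $a$ and $b$ are rational, this holds whenever $\alpha$ and $\beta$ are algebraically independent.

{\rm (ii)} For all parameters, the counts are determined up to order by $n$, $k$ and the probabilities
$\prob(K_{n+l}=k+l\giv\Pi_n)$, $l\in\Nat$.

{\rm (iii)} For no parameters is $\Pi$ a mixture of Gibbs partitions, even if different discounts are allowed in the mixture.
\end{theorem}

\begin{proof}
(i) For fixed counts, $\bar R$ is a rational function of $(\alpha,\beta)$, with rational coefficients if $a$ and $b$ are rational.
At $\beta=\alpha$ the law (\ref{xi}) is exchangeable, and $R$ has a variance $v>0$ that depends only on $a,b,k$.
Thus ${\rm Cov}(R,\xi_j)=v/k$, and
$${\partial\bar R\over\partial\beta}\Big|_{\beta=\alpha}={v\over k}\sum_{j=1}^k{w_{n_j}'(\alpha)\over w_{n_j}(\alpha)}
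={v\over k}\left({k\over\alpha}-\sum_{i\geq1}{\#\{j:n_j>i\}\over i-\alpha}\right).$$
The residues of this function of $\alpha$ determine the multiset of counts.
Hence two different multisets of $k$ counts give different rational functions $\bar R$.
These agree only on a null set, which for rational $a,b$ contains no algebraically independent pair.
There are countably many multisets, so the claim follows from (\ref{nu2}).

(ii) The mass $t=D(\{\beta\})$ has the ${\rm beta}(b,a)$ law. By (\ref{EPPF}),
$$\prob(K_{n+l}=k+l\giv\Pi_n)={(c+k)_l\over(n+\theta)_l}\int_0^1(\alpha+(\beta-\alpha)t)^l\,g(t)\,dt,$$
where $g$ is the probability density proportional to
$$t^{b-1}(1-t)^{a-1}\prod_{j=1}^k\big(1+(\rho_{n_j}-1)t\big).$$
These moments determine $g$, hence the last product, hence the multiset of the $\rho_{n_j}$ (as $k$ is known).
Finally, $m\mapsto\rho_m$ is injective.

(iii) For the rule (\ref{EP}) with $0<\alpha<1$, the ratio $K_n/n^\alpha$ has a positive finite limit almost surely \cite{CSP}.
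By the above description of $F$, our partition therefore satisfies $\log K_n/\log n\to\beta$.
By the classification in \cite{Gibbs}, for a Gibbs partition with discount $\sigma$ this limit exists almost surely
and equals $0$, $1$ or $\sigma$.
So a mixture equal to $\Pi$ could involve only the discount $\beta$.
Such a mixture is itself a Gibbs partition, contrary to Theorem \ref{ThmNotGibbs}.
\end{proof}

\section{The Good-Turing rule}\label{GT}

\noindent
We now use $\nu$ as an estimator. Draw $n$ balls independently from a fixed discrete distribution $P=(p_i)$.
Let $K_{n,m}$ be the number of boxes with exactly $m$ balls, let $U_n$ be the missing mass,
and let $\nu_n$ be the value of $\nu$ at the observed counts.
The Good-Turing estimator satisfies
\begin{equation}\label{GTrisk}
\sup_P\,\ex_P(K_{n,1}/n-U_n)^2=O(1/n),
\end{equation}
see \cite{RTS}. Two discounts are enough to imitate it.

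\begin{theorem}\label{ThmGT}
{\rm (i)} Let $H=\delta_\alpha+\delta_\beta$ with $0<\alpha<\beta<1$, and put $\varepsilon:=\alpha+(1-\beta)/\alpha$.
Then for every sample
$$\left|\nu_n-{K_{n,1}\over n}\right|\leq{\varepsilon K_n+2\over n}.$$
Consequently, $\limsup_n\,\sup_P\ex_P|\nu_n-U_n|\leq\varepsilon$.

{\rm (ii)} For every Gibbs prior, and more generally for every estimator $f_n(K_n)$ with values in $[0,1]$,
$$\liminf_n\,\sup_P\ex_P|f_n(K_n)-U_n|\geq1/60.$$
\end{theorem}

\noindent
The constant $\varepsilon$ can be as small as we please: for $\beta=1-\alpha^2$ it equals $2\alpha$.

\begin{proof}
(i) All expectations in this part refer to the law (\ref{xi}) with $a=b=1$.
Changing $\xi_j$ from $0$ to $1$ in a configuration with $R$ ones multiplies its weight by $\rho_{n_j}(R+1)/(k-R)$. Hence
\begin{align*}
\prob(\xi_j=1)&=\rho_{n_j}\,\ex\left[{R+1\over k-R}\,;\ \xi_j=0\right],\\
\rho_{n_j}\,\prob(\xi_j=0)&=\ex\left[{k-R+1\over R}\,;\ \xi_j=1\right].
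\end{align*}
Let $Z_1$ be the number of singleton boxes with discount $\alpha$, and $Z_2$ the number of larger boxes with discount $\beta$.
Sum the first identity over the boxes with $n_j\geq2$, and the second over those with $n_j=1$.
As there are $k-R$ zeros and $R$ ones in all, we get
$$\ex Z_2\leq k\rho_2={k\beta(1-\beta)\over\alpha(1-\alpha)},\qquad \ex Z_1\leq{k\over\rho_1}={k\alpha\over\beta}.$$
With $M=K_{n,1}$ we have $R=M-Z_1+Z_2$, so
$$\sum_{j=1}^k\bar A_j-M=\alpha(k-M)-(1-\beta)M+(\beta-\alpha)(\ex Z_2-\ex Z_1).$$
The right side lies between $-(1-\beta+\alpha)k$ and $(\alpha+(1-\beta)/\alpha)k$, so its modulus is at most $\varepsilon k$.
Also $0\leq(\theta+M)/(n+\theta)-M/n\leq\theta/n$, and $\theta<2$.
The first claim now follows from (\ref{nu}), and the second from (\ref{GTrisk}).

(ii) Let $\Delta_n$ denote the supremum in the statement.
For $u\in(0,1)$ let $P_u$ have one atom of mass $1-u$ and $n^3$ {\it small} atoms of mass $u/n^3$.
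Let $P'_u$ consist of the atoms of $P_u$ with halved masses, together with $n$ {\it middle} atoms of mass $1/(2n)$.
Choose $u$ uniformly at random, and write $\prob$ and $\prob'$ for the two resulting laws of $u$ and the sample.
Let $K^*$ be the value $K_n$ would take if all draws of small atoms were distinct.
Under either law $K^*=K_n$ with probability at least $1-1/n$.

Under $\prob$ the number $B$ of draws of small atoms is uniform on $\{0,\dots,n\}$, and $K^*=\min(B+1,n)$.
Under $\prob'$ the number $N$ of draws outside the middle atoms is binomial$(n,1/2)$.
Given the draws of middle atoms, $B$ is then uniform on $\{0,\dots,N\}$, and the other atoms contribute $\min(B+1,N)$ to $K^*$.
So for $1\leq k\leq n$
\begin{equation}\label{comp}
\prob'(K^*=k)\leq\ex'{2\over N+1}\leq{4\over n+1}\leq4\,\prob(K^*=k).
\end{equation}
By the law of large numbers, $K_n/n-U_n$ converges in probability to $0$ under $\prob$, and to
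$(1-e^{-1/2})-e^{-1/2}/2>0.09$ under $\prob'$.
Put $h(k):=|f_n(k)-k/n|\leq1$. Then $\ex\,h(K_n)\leq\Delta_n+o(1)$, and (\ref{comp}) gives
$\ex'h(K_n)\leq4\Delta_n+o(1)$. Therefore, for large $n$,
$$0.09\leq\ex'|K_n/n-U_n|\leq\ex'h(K_n)+\Delta_n\leq5\Delta_n+o(1).\qedhere$$
\end{proof}

\section{Power-law populations}\label{Power}

\noindent
Say that $P$ has {\it index} $\sigma\in(0,1)$ if $\Lambda(x):=\#\{i:p_i\geq1/x\}$ varies regularly at infinity with index $\sigma$.
For $x\in(0,1)$ let
$$q_x(m):=w_m(x)/m!,\qquad m\in\Nat.$$
This is the Sibuya distribution, with generating function $1-(1-z)^x$.
For $P$ of index $\sigma$ it is known \cite{Karlin, GHP, OD} that almost surely
\begin{equation}\label{karlin}
K_n\sim\Gamma(1-\sigma)\Lambda(n),\qquad {K_{n,m}\over K_n}\to q_\sigma(m),\qquad {nU_n\over K_n}\to\sigma.
\end{equation}
So under the rule (\ref{EP}) the ratio $\nu_n/U_n$ converges to $\alpha/\sigma$,
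while for the prior of Theorem \ref{ThmGT} we have $\limsup_n|\nu_n/U_n-1|\leq\varepsilon/\sigma$.
The remaining error disappears, for all indices at once, if $H$ is for instance the Lebesgue measure.
The cost is that (\ref{nu}) is then no longer a short sum.

\begin{theorem}\label{ThmPower}
If $P$ has index $\sigma\in(0,1)$ and $\sigma$ belongs to the support of $H$, then $\nu_n/U_n\to1$ in probability.
\end{theorem}

\begin{proof}
Put $\hat q(m):=K_{n,m}/K_n$ and $q_D:=\int q_x\,D(dx)$. Both are probability distributions on $\Nat$, and $q_D(1)=D(w_1)$.
As a function of $D$, the product $L(D)$ is proportional to $\exp\{-K_n\,\KL(\hat q\,\|\,q_D)\}$, where $\KL$ is the relative entropy.
By (\ref{nu}) and (\ref{karlin}) it suffices to show that $q_D(1)$ concentrates near $\sigma$
when the law of $D$ is reweighted by $L(D)$.
We follow the usual argument for posterior consistency \cite{Schwartz}, after an estimate for the large boxes.

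Fix $0<\kappa<\sigma$. A binomial$(n,p_i)$ variable has $\kappa$th moment at most $\min\{np_i,(np_i)^\kappa\}$. Hence
\begin{align*}
\ex_P\sum_mm^\kappa K_{n,m}&\leq\sum_i\min\{np_i,(np_i)^\kappa\}\\
&=n\int_n^\infty{\Lambda(x)\over x^2}\,dx+\kappa n^\kappa\int_1^n{\Lambda(x)\over x^{1+\kappa}}\,dx=O(\Lambda(n))
\end{align*}
by Karamata's theorem. So $\sum_mm^\kappa\hat q(m)$ is bounded in probability.
Together with (\ref{karlin}), this shows that for every function $\varphi(m)=O(1+\log m)$
\begin{equation}\label{ui}
\sum_m\varphi(m)\hat q(m)\to\sum_m\varphi(m)q_\sigma(m)\quad\text{in probability}.
\end{equation}
Since $q_\sigma(m)$ is of order $m^{-1-\sigma}$, we may take $\varphi=-\log q_\sigma$.
By Fatou's lemma the lower limit of the entropy of $\hat q$ is at least the entropy of $q_\sigma$.
It follows that $\KL(\hat q\,\|\,q_\sigma)\to0$ in probability.

For $x$ in a fixed neighbourhood of $\sigma$ we have $|\partial_x\log q_x(m)|\leq C(1+\log m)$.
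Given $\eta>0$, take an interval $I$ in this neighbourhood, centred at $\sigma$, and let $G:=\{D(I)\geq e^{-\eta/2}\}$.
As $H(I)>0$, the event $G$ has positive prior probability. On $G$,
$$\KL(\hat q\,\|\,q_D)\leq{\eta\over2}+\KL(\hat q\,\|\,q_\sigma)+C|I|\sum_m(1+\log m)\,\hat q(m).$$
By (\ref{ui}), if $I$ is short enough, the right side is at most $\eta$ with probability tending to one.
On the other hand, Pinsker's inequality gives $\KL(\hat q\,\|\,q_D)\geq2(\hat q(1)-q_D(1))^2$ for every $D$.
Thus, with probability tending to one, the reweighted law gives the event $\{|q_D(1)-\hat q(1)|>\sqrt\eta\}$
mass at most $e^{-\eta K_n}/\prob(G)$.
Since $K_n\to\infty$, $\hat q(1)\to\sigma$ and $\eta$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
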